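\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\DeclareMathOperator\Alb{Alb}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\av{av}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\tr{tr}

\title{On cohomology algebras, automorphism groups and product
decompositions of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


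\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a nonsingular complex projective variety. We prove a converse
to the K\"unneth formula: if the canonical map of $X$ is birational, then
every decomposition of the algebra $H^*(X,\bQ)$ as a tensor product comes
from a decomposition of $X$ as a product of varieties. For arbitrary $X$,
we determine the Albanese variety of the connected automorphism group $G$,
up to isogeny, from the cohomology algebra, the Chern classes and the
classes of subvarieties. If $X$ has positive geometric genus or nef
canonical class, then the cohomology algebra and the Chern classes alone
determine the dimension of $G$.
\end{abstract}

\section{Introduction}
\label{sec:int}

We work over the complex numbers, and cohomology has rational coefficients
unless other coefficients are displayed. Let $X$ be a nonsingular
projective variety of dimension $n \geq 1$, let $G$ be the neutral
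component of its automorphism group, and let $A(G) = G/G_{\aff}$ be the
Albanese variety of $G$. Brion \cite{Brion} asked how the geometry of $X$
measures $A(G)$, and gave answers in terms of homogeneous fibrations over
abelian varieties and of trivial direct summands of the tangent sheaf
$\cT_X$. In both answers, $X$ behaves like a product with an abelian
factor. This is visible in cohomology: $H^*(A(G))$ is a tensor factor of
the algebra $H^*(X)$, as the cohomology of a genuine factor of $X$ would be.

Can one go back from cohomology to geometry? That is, does a tensor factor
of $H^*(X)$ produce vector fields, a direct summand of $\cT_X$, or a factor
of $X$? We show that it does so in considerable generality. We consider
vector fields first, by means of the following notion.

\begin{definition}\label{def:con}
A \emph{contraction} is a linear map $\delta : H^*(X) \to H^{*-1}(X)$ such
that $\delta(uv) = \delta(u)\, v + (-1)^{\deg u} u \, \delta(v)$ for all
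homogeneous $u,v$.
\end{definition}

Restriction to $H^1(X)$ identifies the space of contractions with
$H_1(B(X))$ for a unique abelian subvariety $B(X)$ of $\Alb(X)$ (Lemma
\ref{lem:con}). Given an abelian subvariety $A \subset B(X)$ of dimension
$a$, choose a positively oriented basis $\delta_1,\ldots,\delta_{2a}$ of
$H_1(A,\bZ)$ and set
\[ \deg_A := \delta_{2a} \circ \cdots \circ \delta_1 :
H^{2a}(X) \longrightarrow H^0(X) = \bQ. \]
If $A$ acted on $X$, this would be integration over an orbit. Let $A_0$ be
the image of the natural homomorphism $G \to \Alb(X)$. By the theorem of
Nishi and Matsumura (see \cite[Prop.~1.2]{Brion}), the map $A(G) \to A_0$
is an isogeny.

\begin{theorem}\label{thm:aut}
$A_0$ is the largest abelian subvariety $A$ of $B(X)$ with the following
properties:

{\rm (i)} The contractions in $H_1(A)$ annihilate the Chern classes of $X$.

{\rm (ii)} $\deg_A [Z] \geq 0$ for every closed subvariety $Z \subset X$ of
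codimension $\dim(A)$.
\end{theorem}

This is proved in Subsection \ref{subsec:aut}. The proof goes through the
flatness of direct images, a method used by Cao \cite{Cao} for varieties
with nef anticanonical class. Neither condition can be omitted (Examples
\ref{subsec:ex}.1 and \ref{subsec:ex}.2), but positivity of the canonical
class $K_X$ removes one or both of them. We write $p_g(X) = h^0(X,K_X)$.

\begin{proposition}\label{prop:top}
{\rm (i)} If $p_g(X) > 0$ or $K_X$ is nef, then $H_1(A_0)$ is the space of
all contractions that annihilate the Chern classes.

{\rm (ii)} If $|K_X|$ is nonempty and has no fixed component, then
$A_0 = B(X)$.
\end{proposition}

In these cases $X$ is not uniruled, so $G = A(G)$. Thus, among the
varieties in (i), $\dim(G)$ is an invariant of the underlying almost
complex manifold up to homotopy, and in particular a symplectic invariant.
Among those in (ii), it is a homotopy invariant.

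We now turn to arbitrary tensor factors. The notation
$H^*(X) = R_1 \otimes R_2$ means that $R_1,R_2$ are graded subalgebras and
that multiplication $R_1 \otimes R_2 \to H^*(X)$ is bijective. We identify
holomorphic forms with their cohomology classes.

\begin{proposition}\label{prop:split}
Let $X$ be a connected compact K\"ahler manifold with $p_g(X) > 0$, and let
$H^*(X,\bR) = R_1 \otimes R_2$, where $R_1,R_2$ are sub-Hodge structures.

{\rm (i)} Outside the base locus of $|K_X|$, we have
$\cT_X = \cT_1 \oplus \cT_2$, where $\cT_i$ is an integrable holomorphic
subbundle whose rank is half the top degree of $R_i$. Every form in
$R_i^{p,0}$ is a section of $\bigwedge^p \cT_i^*$.

{\rm (ii)} Let $h_1 + h_2$ be a K\"ahler class, with $h_i \in R_i$. Then
$h_1$ contains a closed positive current with bounded coefficients which,
on a dense Zariski open subset, is smooth with kernel $\cT_2$. The same
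holds with the indices exchanged. In particular, $h_1$ and $h_2$ are nef.
\end{proposition}

If $|K_X|$ has no fixed component, then this splitting extends to $X$ by
Hartogs' theorem. The universal cover of $X$ is then a product, by
\cite{Beauville00} when $X$ is K\"ahler--Einstein, and by the recent
preprint \cite{OpenAI} in general. We will not use these two results.

Our main theorem produces a decomposition of $X$ itself. It involves no
assumption on Hodge structures, Chern classes, base loci or fundamental
groups.

\begin{theorem}\label{thm:prod}
Assume that the canonical map of $X$ is generically finite, of degree $d$
onto its image, and let $H^*(X) = R_1 \otimes R_2$. Then there are
morphisms with connected fibers $f_i : X \to Y_i$ onto normal projective
varieties such that $f_i^*$ maps $H^*(Y_i)$ isomorphically onto $R_i$, and
\[ (f_1,f_2) : X \longrightarrow Y_1 \times Y_2 \]
is finite and surjective, of degree dividing $d$.

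In particular, if the canonical map is birational, then
$X \cong Y_1 \times Y_2$ and $R_1 \otimes R_2$ is the K\"unneth
decomposition.
\end{theorem}

For instance, if $K_X$ is very ample and $X$ is homotopy equivalent to a
product of two closed manifolds of positive dimension, then $X$ is a
product of two varieties of positive dimension. The proof occupies Section
\ref{sec:prod}. Ampleness of $K_X$ does not suffice for the theorem, and
$(f_1,f_2)$ may have degree $>1$; see Examples \ref{subsec:exbis}.1 and
\ref{subsec:exbis}.2. We do not know whether a finite morphism to a product
exists as soon as $p_g(X) > 0$ and the $R_i$ are rational sub-Hodge
structures.

The closest earlier result is due to Voisin \cite[Thm.~2.1]{Voisin}: the
factors of a tensor decomposition are sub-Hodge structures if one of them
vanishes in degree $1$. Catanese \cite{Catanese} recovered fibrations onto
irregular varieties from the products of classes of degree $1$, and
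Debarre, Jiang and Lahoz \cite{DJL} studied the varieties whose cohomology
is an exterior algebra. These two works rely on the Albanese map, whereas
Theorem \ref{thm:prod} applies equally to simply connected varieties. Our
proof of Proposition \ref{prop:split} combines a Monge--Amp\`ere equation
with the Cauchy--Schwarz inequality, as Popovici \cite{Popovici} did for
inequalities between nef classes. A tensor decomposition forces equality,
and this yields parallel forms as in the Beauville--Bogomolov decomposition
\cite{Beauville83}, even though $K_X$ may be ample.

\section{Proofs of Theorem \ref{thm:aut} and Proposition \ref{prop:top}}
\label{sec:aut}

\subsection{Contractions and tensor factors}
\label{subsec:con}

We start with two algebraic lemmas. The first goes back to Blanchard
\cite{Blanchard} (see also \cite{Lupton-Oprea}), and part of the second is
in \cite[Sec.~2.1]{Voisin}. Derivations are understood in the graded sense.

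\begin{lemma}\label{lem:con}
{\rm (i)} A derivation of $H^*(X,\bR)$ of negative degree that vanishes on
$H^1$ is zero. The contractions form a sub-Hodge structure of $H_1(X)$.

{\rm (ii)} Let $A \subset B(X)$ be an abelian subvariety, $R$ the common
kernel of the contractions in $H_1(A)$, and $V \subset H^1(X)$ a sub-Hodge
structure mapping isomorphically onto $H^1(A)$. Then $R$ is a sub-Hodge
structure, and
\[ H^*(X) = {\textstyle\bigwedge} V \otimes R. \]
The same holds with real coefficients.
\end{lemma}

\begin{proof}
(i) Let $\delta$ have degree $-k$ and let $h$ be a K\"ahler class. We claim
that $\delta h = 0$. This is clear for $k \geq 3$. For $k = 2$, apply
$\delta$ to $h^{n+1} = 0$. For $k = 1$, applying $\delta$ to $u h^n = 0$
gives
\begin{equation}\label{eq:dual}
\delta(u) \, h^n = n \, u \, \delta(h) \, h^{n-1} \qquad (u \in H^1),
\end{equation}
and we conclude by the hard Lefschetz theorem. Now if $u$ is primitive of
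degree $p$, then $h^{n-p+1} \delta u = 0$, so $\delta u = 0$ by hard
Lefschetz again. Hence $\delta = 0$. The last assertion holds because the
circle defining the Hodge structure acts on $H^*(X,\bR)$ by algebra
automorphisms.

(ii) The same circle preserves $R$. For contractions $\delta,\delta'$, the
derivation $\delta\delta' + \delta'\delta$ has degree $-2$ and so vanishes.
Choose dual bases $(\delta_j)$ of $H_1(A)$ and $(v_j)$ of $V$. The identity
$u = \delta_1(v_1 u) + v_1 \delta_1(u)$ shows that
$H^*(X) = \bigwedge \langle v_1 \rangle \otimes \ker(\delta_1)$. The
subalgebra $\ker(\delta_1)$ contains the other $v_j$ and is stable under
the other $\delta_j$, so we may iterate.
\end{proof}

Given $H^*(X,\bR) = R_1 \otimes R_2$, we call a class of degree $2$
\emph{split} if its component in $R_1^1 \otimes R_2^1$ vanishes.

\begin{lemma}\label{lem:ten}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$, and
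$H^*(X,\bR) = R_1 \otimes R_2$ with $R_1,R_2$ sub-Hodge structures.

{\rm (i)} $R_1,R_2$ satisfy Poincar\'e duality, with top degrees $2a,2b$
such that $a + b = n$. Moreover,
$H^{n,0}(X) = R_1^{a,0} \otimes R_2^{b,0}$.

{\rm (ii)} There is a split K\"ahler class $h = h_1 + h_2$. For any such
class, $h_1^{a-k} : R_1^k \to R_1^{2a-k}$ is bijective for all $k \leq a$.
\end{lemma}

\begin{proof}
(i) The top degree parts of $R_1,R_2$ are lines, since their tensor product
is $H^{2n}$. Being real Hodge structures, they have types $(a,a)$ and
$(b,b)$. The intersection pairing of $X$ is, up to signs, the tensor
product of the pairings of $R_1$ and $R_2$, so these are perfect. Hence
$R_1^{p,q} = 0$ for $p > a$ and $R_2^{p,q} = 0$ for $p > b$, which gives
the formula for $H^{n,0}$.

(ii) Let $(\alpha_j)$ be the union of bases of $R_1^{1,0}$ and $R_2^{1,0}$.
The component in $R_1^1 \otimes R_2^1$ of the class of a K\"ahler form
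$\omega_0$ is represented by
$\beta = i \sum c_{jk} \alpha_j \wedge \bar\alpha_k$ for a Hermitian matrix
$(c_{jk})$. For $t \gg 0$, the form
$\omega_0 - \beta + t \, i \sum \alpha_j \wedge \bar\alpha_j$ is K\"ahler,
and its class is split. If $u \in R_1^k$ and $h_1^{a-k} u = 0$, then
$h^{n-k} u = 0$ because $h_2^{b+1} = 0$. So $u = 0$, and we conclude by
duality.
\end{proof}

In this situation, define linear forms on $H^2(X,\bR)$ by
\[ \tau_1(u) := a \, \frac{\int u \, h_1^{a-1} h_2^b}{\int h_1^a h_2^b},
\qquad
\tau_2(u) := b \, \frac{\int u \, h_1^a h_2^{b-1}}{\int h_1^a h_2^b}, \]
with $\tau_1 = 0$ if $a = 0$ and $\tau_2 = 0$ if $b = 0$. Assume
$n \geq 2$ and put $Q(u,v) := n(n-1) \int u v h^{n-2} / \int h^n$. The
binomial formula gives $n \int u h^{n-1}/\int h^n = \tau_1(u) + \tau_2(u)$
and
\begin{align}
Q(h_1,u) &= (a-1) \, \tau_1(u) + a \, \tau_2(u) && (u \in H^2),
\label{eq:Q1} \\
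Q(u,v) &= \tau_1(u) \, \tau_2(v) && (u \in R_1^2, \ v \in R_2^2).
\label{eq:Q2}
\end{align}
For a K\"ahler form $\omega$ in the class $h$, let $\av$ denote the mean
value with respect to $\omega^n$. Real $(1,1)$-forms satisfy the pointwise
identity
\[ n(n-1) \, \beta \wedge \beta' \wedge \omega^{n-2} =
(\tr \beta \, \tr \beta' - \langle \beta,\beta' \rangle) \, \omega^n, \]
where traces and scalar products refer to $\omega$. For closed forms, we
thus have
\begin{equation}\label{eq:av}
\av(\tr \beta) = \tau_1[\beta] + \tau_2[\beta], \qquad
Q([\beta],[\beta']) =
\av(\tr \beta \, \tr \beta' - \langle \beta,\beta' \rangle).
\end{equation}

\subsection{Proof of Theorem \ref{thm:aut}}
\label{subsec:aut}

We will use the largest anti-affine subgroup $\Gamma_{\ant}$ of a connected
algebraic group $\Gamma$. It is connected and commutative, its regular
functions are constant, and $\Gamma/\Gamma_{\ant}$ is affine
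\cite[Sec.~3.2]{BSU}. So it maps onto every abelian variety which is a
quotient of $\Gamma$, and its linear representations are trivial.

\medskip

\noindent
\emph{$A_0$ lies in $B(X)$ and satisfies} (i) \emph{and} (ii).
A loop $\gamma$ in $G$ based at the identity defines a map
$m : S^1 \times X \to X$. Write
$m^* u = 1 \otimes u + s \otimes \delta_\gamma(u)$, where $s$ is the
generator of $H^1(S^1)$. Then $\delta_\gamma$ is a contraction, given on
$H^1(X)$ by integration along the image of $\gamma$ in $\Alb(X)$. These
images span $H_1(A_0)$, so $A_0 \subset B(X)$. The differential of the
action identifies $m^* \cT_X$ with the pull-back of $\cT_X$ under the
projection to $X$, which proves (i).

Let $\Gamma := G_{\ant}$, with Albanese map
$\alpha : \Gamma \to A(\Gamma)$. Then $A(\Gamma) \to A_0$ is an isogeny.
Let $Z \subset X$ have codimension $a = \dim(A_0)$. By Borel's fixed point
theorem applied to the Chow variety, $Z$ is homologous to an effective
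cycle $Z'$ that is stable under the connected solvable group
$\Gamma_{\aff}$. Let $o : \Gamma \to X$ be the orbit map of a general
point. Since the action map $\Gamma \times X \to X$ is smooth,
$o^{-1}(Z')$ is empty or of pure codimension $a$. It is therefore a finite
union of fibers of $\alpha$, and
\[ o^*[Z] = k \, \alpha^*[\mathrm{point}], \qquad k \geq 0. \]
A loop in $\Gamma$ also defines contractions of $H^*(\Gamma)$ and
$H^*(A(\Gamma))$, and $o^*$, $\alpha^*$ commute with them by equivariance.
Apply successively $2a$ loops that give a positively oriented basis of
$H_1(A_0)$. We find that $\deg_{A_0}[Z]$ is a positive multiple of $k$,
which proves (ii).

\medskip

\noindent
\emph{If $A$ satisfies} (i) \emph{and} (ii), \emph{then $A \subset A_0$.}
Let $a := \dim(A) > 0$ and $b := n-a$. By Poincar\'e reducibility, we may
choose a complement up to isogeny of $(A \cap A_0)^0$ in $A_0$, and enlarge
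it to a complement of $A$ in $\Alb(X)$. Let $A'$ be the quotient of
$\Alb(X)$ by the latter. Then $A \to A'$ is an isogeny, and $A_0$ has the
same image in $A'$ as $(A \cap A_0)^0$. So it is enough to prove that $G$
acts transitively on $A'$.

Let $f : X \to A'$ be the natural morphism. By Lemma \ref{lem:con}, $f^*$
is injective and
\[ H^*(X) = f^* H^*(A') \otimes R, \]
where $R$ has top degree $2b$ and contains the Chern classes by (i). The
component in $R^2$ of an ample class is a rational class of type $(1,1)$,
and has the same restriction to every fiber of $f$ as the ample class.
Thus, there is an $f$-ample line bundle $L$ with $\ell := c_1(L) \in R$.
Since $\ell^{b+1} = 0$, all fibers of $f$ have dimension $b$, and $f$ is
flat. Moreover,
\begin{equation}\label{eq:deg}
\int_X u \, \ell^b = c \, \deg_A(u) \qquad (u \in H^{2a}(X))
\end{equation}
for some $c > 0$. Indeed, both $\int u \, \ell^b$ and $\deg_A(u)$ depend
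only on the component of $u$ in $f^* H^{2a}(A')$, and both are positive on
the class of a fiber.

Replacing $L$ with a power, we may assume that it is $f$-very ample and
that $R^i f_* L^m = 0$ for all $i,m \geq 1$. Then $E_m := f_* L^m$ is
locally free and its formation commutes with base change. The map $f_*$
vanishes on $R^k$ for $k < 2b$, so Grothendieck--Riemann--Roch yields
\[ \ch(E_m) = f_*(e^{m\ell} \td(X)) \in f_*(R) = H^0(A'). \]

We claim that $E_m$ is slope semistable for a fixed polarization of $A'$.
Otherwise, take a general complete intersection curve $C \subset A'$, so
that $X_C := f^{-1}(C)$ is nonsingular. Then $E_m|_C$ has a semistable
subbundle $S$ of positive degree, and $S$ is ample \cite{Hartshorne}. For a
point $z \in C$ and $k \gg 0$, the bundle $(\Sym^k S)(-z)$ is globally
generated. The map $\Sym^k S \to E_{mk}|_C$ is nonzero since $X_C$ is
reduced. Hence $L^{mk}(-f^* z)$ has a nonzero section on some component $W$
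of $X_C$. Its divisor $Z$ is an effective cycle of dimension $b$, and
\[ \ell^b \cdot Z = - \, \ell^b \cdot (f|_W)^* z < 0. \]
This contradicts (ii) in view of (\ref{eq:deg}), and proves the claim.

A semistable vector bundle with vanishing Chern classes is a successive
extension of stable bundles with vanishing Chern classes
\cite[Thm.~2]{Simpson}. These come from irreducible unitary representations
of the fundamental group \cite{Uhlenbeck-Yau}; on $A'$, they are thus
algebraically trivial line bundles. By \cite[Thm.~4.17]{Mukai}, it follows
that $E_m$ is isomorphic to all its translates.

Choose $m$ so that $X \subset \bP(E_1)$ is cut out by the kernel of the
multiplication map $\mu : \Sym^m E_1 \to E_m$. Consider the algebraic group
of triples consisting of a translation of $A'$ and linear lifts of it to
$E_1$ and $E_m$, and let $\Gamma$ now be its neutral component. Then
$\Gamma$ maps onto $A'$, and hence so does $\Gamma_{\ant}$. The latter acts
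trivially on the finite-dimensional space $\Hom(\Sym^m E_1,E_m)$, so it
fixes $\mu$ and preserves $X$. Therefore $G$ acts transitively on $A'$.

\subsection{Proof of Proposition \ref{prop:top}}
\label{subsec:top}

(i) The contractions that annihilate the Chern classes form a sub-Hodge
structure $H_1(A)$, and $A_0 \subset A$ by Theorem \ref{thm:aut}. Let
$a := \dim(A)$ and $b := n-a$.

Assume that $p_g(X) > 0$, and write $H^*(X) = \bigwedge V \otimes R$. By
Lemma \ref{lem:ten}, there is a nonzero $y \in R^{b,0}$, and
$x \wedge y \neq 0$ for a generator $x$ of $\bigwedge^a V^{1,0}$. As in
(\ref{eq:deg}), it follows that $\deg_A[Z]$ is a positive multiple of
$\int_Z i^{b^2} y \wedge \bar y \geq 0$. So $A = A_0$ by Theorem
\ref{thm:aut}.

Assume next that $K_X$ is nef. The case of curves being clear, let
$n \geq 2$. Then $X$ has a K\"ahler form $\omega$ of constant scalar
curvature \cite[Thm.~1]{SD}. Let $h := [\omega]$ and
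$V := \{ \delta h : \delta \in H_1(A,\bR) \}$. By (\ref{eq:dual}), the map
$\delta \mapsto \delta h$ is injective, and identifies the pairing of
$H_1(A,\bR)$ with $V$ to a multiple of the polarization of the sub-Hodge
structure $V$. This pairing is thus perfect, and Lemma \ref{lem:con} gives
$H^*(X,\bR) = \bigwedge V \otimes R$. The class $h$ is split, since
$\delta h \in V$ for all $\delta \in H_1(A,\bR)$.

Let $\alpha \in V^{1,0}$ and $\beta := i \alpha \wedge \bar\alpha$. The
Ricci form $\rho$ has constant trace, and its class lies in $R$. So
(\ref{eq:Q2}) and (\ref{eq:av}) give $\av \langle \beta,\rho \rangle = 0$.
By Bochner's formula
$\av(|\nabla\alpha|^2 + \langle \beta,\rho \rangle) = 0$, the form $\alpha$
is parallel. The vector field $\xi$ dual to $\bar\alpha$ is then
holomorphic, and $\alpha(\xi) = |\alpha|^2$. Hence $V^{1,0}$ injects into
$\Lie(A_0)^*$, so $\dim(A_0) \geq a$ and $A = A_0$.

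\medskip

\noindent
(ii) We use Proposition \ref{prop:split}, whose proof relies only on
Subsection \ref{subsec:con}. Apply it to the decomposition
$\bigwedge V \otimes R$ associated with $B(X)$, and let
$\alpha_1,\ldots,\alpha_a$ be a basis of $V^{1,0}$. Every canonical form is
divisible by $\alpha_1 \wedge \cdots \wedge \alpha_a$. So the $\alpha_j$
form a frame of $\cT_1^*$ outside the base locus of $|K_X|$. This locus has
codimension at least $2$, so the dual frame of $\cT_1$ extends to vector
fields on $X$. As above, $\dim(A_0) \geq a = \dim B(X)$.

\subsection{Examples}
\label{subsec:ex}

Let $E$ be an elliptic curve.

\medskip

\noindent
{\bf \ref{subsec:ex}.1}
Let $X = \bP(\cO_E \oplus M)$, where $M$ is a line bundle of degree
$e > 0$. Then $H^*(X) = H^*(E) \otimes \bQ[K_X]/(K_X^2)$, so $B(X) = E$
satisfies condition (i) of Theorem \ref{thm:aut}. The form $\deg_E$ is a
positive multiple of intersection with $-K_X$, which has degree $-e$ on the
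negative section. Thus (ii) fails, and $G$ is linear. For even $e$, the
surface $X$ is deformation equivalent to $E \times \bP^1$. So the
cohomology algebra and the Chern classes do not determine $\dim A(G)$ in
general.

\medskip

\noindent
{\bf \ref{subsec:ex}.2}
Let $C \to E'$ be a ramified double cover of an elliptic curve, and let
$X = (E \times C)/(\bZ/2)$, where the generator acts on $E$ by a
translation of order $2$ and on $C$ by the covering involution (see
\cite{DJL}). Then $H^*(X) = H^*(E \times E')$, so $p_g(X) = 1$ and
$B(X) = \Alb(X)$ satisfies (ii). But $K_X$ is the pull-back of an ample
class of $E'$, so (i) fails and $\dim(G) = 1$. This also shows that
Proposition \ref{prop:top} (ii) needs its assumption on fixed components.

\section{Proofs of Proposition \ref{prop:split} and Theorem \ref{thm:prod}}
\label{sec:prod}

\subsection{Proof of Proposition \ref{prop:split}}
\label{subsec:split}

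We keep the notation of Lemma \ref{lem:ten} and fix a split K\"ahler class
$h = h_1 + h_2$. We may assume that $a,b \geq 1$. For a $(p,0)$-form $u$,
put $\hat u := i^{p^2} u \wedge \bar u$. Its norm with respect to a
K\"ahler form $\omega$ is given by
\[ \hat u \wedge \frac{\omega^{n-p}}{(n-p)!} = |u|^2 \, \frac{\omega^n}{n!}. \]

We need two standard facts on forms with bounded measurable coefficients.
First, the integral of a product of closed bounded forms is computed in
cohomology, since each factor is a limit, in $L^p$ for all finite $p$, of
smooth closed forms in its class. Second, a bounded form which is closed
outside a divisor is closed on $X$. Indeed, the $\varepsilon$-neighborhood
of the divisor has volume $O(\varepsilon^2)$, so there are cut-off
functions whose differentials tend to $0$ in $L^1$.

\medskip

\noindent
\emph{Step 1: a parallel form.}
Choose nonzero $x \in R_1^{a,0}$ and $y \in R_2^{b,0}$. The classes of
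$\hat x$ and $\hat y$ lie in the top degree parts of $R_1$ and $R_2$, and
have positive degree with respect to $h$. After rescaling, we thus have
\begin{equation}\label{eq:norm}
[\hat x] = \frac{h_1^a}{a!}, \qquad [\hat y] = \frac{h_2^b}{b!}, \qquad
[\hat x \wedge \hat y] = \frac{h^n}{n!}.
\end{equation}
The canonical form $\Omega := x \wedge y$ satisfies
$\hat\Omega = \hat x \wedge \hat y$. Let $U$ be the complement of its
divisor. By Yau's theorem on the degenerate Monge--Amp\`ere equation
\cite[Thm.~3]{Yau}, the class $h$ contains a closed positive current
$\omega$ with bounded coefficients, which is a smooth K\"ahler form on $U$
and satisfies
\[ \omega^n / n! = \hat\Omega. \]
So $|\Omega| = 1$ on $U$, and $\omega$ is Ricci-flat there. By the first
fact above, (\ref{eq:av}) holds for $\omega$ and all closed bounded
$\beta,\beta'$, and (\ref{eq:norm}) gives $\av |x|^2 = \av |y|^2 = 1$.

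Since $x$ and $y$ have complementary degrees, the coefficient of
$x \wedge y$ in a unitary frame is $\sum_I \pm x_I y_{I^c}$. Therefore
\[ 1 = |x \wedge y| \leq |x| \, |y| \leq \tfrac12 (|x|^2 + |y|^2)
\qquad \text{on } U. \]
The right-hand side has mean value $1$, so $|x| = |y| = 1$ on $U$. On a
Ricci-flat K\"ahler manifold, a holomorphic form satisfies the pointwise
Bochner identity $\Delta |x|^2 = |\nabla x|^2$. Hence $x$ is parallel on
$U$.

\medskip

\noindent
\emph{Step 2: this form is decomposable.}
Define a Hermitian endomorphism $P$ of $\cT_U$ by
$\langle Pv,w \rangle = \langle \iota_v x, \iota_w x \rangle$, and let
$\eta$ be the associated real $(1,1)$-form. In any unitary frame, the
diagonal entries of $P$ are $P_{jj} = \sum_{I \ni j} |x_I|^2$. So
\[ 0 \leq \eta \leq \omega, \qquad \tr \eta = a. \]
As $\eta$ is parallel, its eigenvalues
$\lambda_1,\ldots,\lambda_n \in [0,1]$ are constant and it is closed on
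$U$. It is bounded, and hence closed on $X$ by the second fact.

For a real $(1,1)$-form $\beta$, a computation in a unitary frame that
diagonalizes $\beta$ gives
\[ \hat x \wedge \beta \wedge \frac{\omega^{b-1}}{(b-1)!}
= \sum_I |x_I|^2 \sum_{j \notin I} \beta_{jj} \, \frac{\omega^n}{n!}
= (\tr \beta - \langle \eta,\beta \rangle) \, \frac{\omega^n}{n!}. \]
If $\beta$ is closed and bounded, the integral of the left-hand side is
$\tau_2[\beta] \int h^n/n!$ by (\ref{eq:norm}). In view of (\ref{eq:av}),
we obtain
\begin{equation}\label{eq:eta}
\av \langle \eta,\beta \rangle = \tau_1[\beta].
\end{equation}
Using (\ref{eq:av}) again, and then (\ref{eq:Q1}), we deduce that
\[ Q([\eta],[\beta]) = a \, (\tau_1[\beta] + \tau_2[\beta]) - \tau_1[\beta]
= Q(h_1,[\beta]). \]
Since $Q$ is nondegenerate on $H^{1,1}(X)$, this shows that $[\eta] = h_1$.
Now take $\beta = \eta$ in (\ref{eq:eta}):
\[ \sum_j \lambda_j^2 = \tau_1(h_1) = a = \sum_j \lambda_j. \]
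Thus $a$ of the $\lambda_j$ equal $1$, and the others vanish. As
$|x \wedge y| = |x| = |y| = 1$, each point of $U$ has a unitary coframe
$e_1,\ldots,e_n$ in which
\begin{equation}\label{eq:frame}
x = e_1 \wedge \cdots \wedge e_a, \qquad
y = e_{a+1} \wedge \cdots \wedge e_n, \qquad
\eta = i \sum_{j \leq a} e_j \wedge \bar e_j.
\end{equation}

\medskip

\noindent
\emph{Step 3: conclusion.}
On $U$, put $\cT_1 := \ker(y)$ and $\cT_2 := \ker(x)$. These holomorphic
subbundles are complementary by (\ref{eq:frame}), and integrable since
$x,y$ are closed. The currents $\eta$ and $\omega - \eta$ have the
properties stated in (ii). Their local potentials are continuous, so their
classes are nef \cite{Demailly}.

Let $u \in R_1^{p,0}$, where $1 \leq p \leq a$. The form
$\hat u \wedge \eta^{a-p+1} \wedge \omega^{b-1}$ has integral zero, because
$R_1^{2a+2} = 0$. In the coframe (\ref{eq:frame}), its density is a
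combination of the $|u_I|^2$ with nonnegative coefficients, and the
coefficient is positive when $I \not\subset \{1,\ldots,a\}$. Hence $u$ is a
section of $\bigwedge^p \cT_1^*$ on $U$. The same argument applies to
$R_2$.

In particular, all $x' \in R_1^{a,0}$ and $y' \in R_2^{b,0}$ are pointwise
proportional to $x$ and $y$ on $U$, and so are decomposable everywhere. At
a point outside the base locus of $|K_X|$, some $x' \wedge y'$ is nonzero
by Lemma \ref{lem:ten}. Then $\ker(y')$ and $\ker(x')$ extend $\cT_1$ and
$\cT_2$ near that point. This proves (i).

\subsection{Proof of Theorem \ref{thm:prod}}
\label{subsec:prod}

We may assume that neither $R_i$ is $\bQ$, and we extend scalars to $\bR$.

Suppose for the moment that $R_1,R_2$ are sub-Hodge structures. By
Proposition \ref{prop:split}, the ratio $g = x'/x$ of two nonzero elements
of $R_1^{a,0}$ is a rational function, and $dg \wedge x = 0$ since $x,x'$
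are closed. These ratios define a rational map $\varphi_1$ from $X$ to a
projective space, whose differential vanishes on $\cT_2$. Define
$\varphi_2$ likewise. By Lemma \ref{lem:ten}, the canonical map is
$(\varphi_1,\varphi_2)$ followed by the Segre embedding. As it is
generically finite, we have at a general point
\begin{equation}\label{eq:ker}
\ker(d\varphi_1) = \cT_2, \qquad \ker(d\varphi_2) = \cT_1.
\end{equation}

\begin{lemma}\label{lem:hodge}
If the canonical map is generically finite, then the factors of any
decomposition $H^*(X,\bR) = R_1 \otimes R_2$ are sub-Hodge structures.
\end{lemma}

\begin{proof}
Apply the preceding discussion to the decomposition
$\bigwedge V \otimes R$ associated with $B(X)$. Then $\varphi_1$ is
constant, since the top exterior power of $V^{1,0}$ is a line. So
$B(X) = 0$ by (\ref{eq:ker}). By Lemma \ref{lem:con}, $H^*(X,\bR)$ has no
nonzero derivation of negative degree.

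Let $D$ be a derivation of degree $0$. Choose a homogeneous basis $(r_j)$
of $R_2$, and write $Du = \sum_j r_j D_j(u)$ for $u \in R_1$, with
$D_j(u) \in R_1$. Then $D_j$ is a derivation of $R_1$ of degree
$-\deg(r_j)$, and extends to a derivation of $H^*(X,\bR)$ vanishing on
$R_2$. Hence $D_j = 0$ whenever $\deg(r_j) > 0$, that is,
$D(R_1) \subset R_1$. Likewise, $D(R_2) \subset R_2$. We conclude by taking
for $D$ the generator of the circle action that defines the Hodge
structure.
\end{proof}

Thus, Proposition \ref{prop:split} and (\ref{eq:ker}) apply to the given
decomposition. Fix a split K\"ahler class $h = h_1 + h_2$.

\begin{lemma}\label{lem:fib}
There is a morphism $f_1 : X \to Y_1$ onto a normal projective variety of
dimension $a$, with connected fibers of dimension $b$, through which
$\varphi_1$ factors as a rational map. The class $h_1$ has degree $0$ on
every curve contracted by $f_1$.
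\end{lemma}

\begin{proof}
The closures of the irreducible components of the general fibers of
$\varphi_1$ form an irreducible family of dimension $a$ in the Chow variety
of $X$. Let $Y_1$ be the normalization of its closure, and let
$Z \subset Y_1 \times X$ be the support of the universal cycle, with
projections $\pi : Z \to Y_1$ and $e : Z \to X$. Then $e$ is birational.
The fibers $Z_t$ of $\pi$ have pure dimension $b$, and are connected by
Zariski's connectedness theorem.

We claim that $h_1$ vanishes on any resolution $\tilde F$ of any
irreducible component $F$ of any $Z_t$. For general $t$, the current $\eta$
pulls back to a closed positive current on $\tilde F$ with continuous
potentials. By (\ref{eq:ker}), it vanishes outside a proper analytic
subset, and hence is zero. It follows that $h_1 h^{b-1}$ has degree $0$ on
every cycle of the family. Since $h_1$ is nef, $h_1 h^{b-1} \cdot F = 0$
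for every component $F$ of every $Z_t$. The pull-back of $h$ to $\tilde F$
is nef and big, so $h - \kappa$ is pseudo-effective for some K\"ahler class
$\kappa$ on $\tilde F$. Therefore
$0 \leq h_1 \kappa^{b-1} \leq h_1 h^{b-1} = 0$ on $\tilde F$, and the nef
class $h_1$ vanishes there, as claimed.

We now show that $e$ is finite. Otherwise, $Z$ contains $C \times \{p\}$
for some irreducible curve $C \subset Y_1$ and some $p \in X$. Let
$W_1,\ldots,W_k$ be the components of $\pi^{-1}(C)$ of dimension $b+1$.
Their union contains $Z_t$ for general $t \in C$. On a resolution of $W_j$,
let $q$ be the class of a general fiber over $C$, and $\kappa$ a K\"ahler
class. Then $q^2 = 0$, $h_1^2 \kappa^{b-1} \geq 0$, and
$h_1 q \, \kappa^{b-1} = 0$ by the claim. By the Hodge index theorem,
$h_1 = c_j q$ for some $c_j \in \bR$. So
\[ h_1 \cdot C' = c_j \deg(C'/C) \]
for every irreducible curve $C' \subset W_j$ that dominates $C$. In
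particular, $c_i = c_j$ whenever $W_i \cap W_j$ dominates $C$. As the $Z_t$
are connected, all the $c_j$ are equal. Taking $C' = C \times \{p\}$, we
see that they vanish. Hence
\[ h^{b+1} \cdot W_j = h_2^{b+1} \cdot W_j = 0, \]
so that $\dim e(W_j) \leq b$ for all $j$. The cycles parametrized by the
general points of $C$ are then supported on a fixed set of dimension $b$,
and have a fixed degree. So there are only finitely many of them. This is
impossible, as $Y_1$ is finite over the Chow variety.

Thus $e$ is finite and birational, and hence an isomorphism. The morphism
$f_1 := \pi \circ e^{-1}$ has the required properties.
\end{proof}

Construct $f_2 : X \to Y_2$ in the same way. A curve contracted by
$f := (f_1,f_2)$ would have degree $0$ for the K\"ahler class $h_1 + h_2$.
So $f$ is finite, and it is surjective since $a + b = n$. The canonical map
factors through $f$, and hence $\deg(f)$ divides $d$. If $d = 1$, then $f$
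is an isomorphism because $Y_1 \times Y_2$ is normal. The following lemma
completes the proof of the theorem.

\begin{lemma}\label{lem:coh}
$f_i^*$ maps $H^*(Y_i,\bR)$ isomorphically onto $R_i$.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the pull-back of a very ample class of $Y_i$. We first
check that $\ell_1 \in R_1$. By (\ref{eq:ker}), $x$ is generically
proportional to the pull-back of a local $a$-form of $Y_1$. So the
pull-back of a Fubini--Study form has zero product with $\hat x$, and
$\ell_1 h_1^a = 0$. This means that $\ell_1 = u + v$ with $u \in R_1^2$ and
$v \in R_1^1 \otimes R_2^1$. The real $(1,1)$-class $v$ satisfies
$v h^{n-1} = 0$ and
\[ \int v^2 h^{n-2} =
\binom{n-2}{a-1} \int \ell_1^2 \, h_1^{a-1} h_2^{b-1} \geq 0, \]
since $\ell_1,h_1,h_2$ are nef. By the Hodge index theorem, $v = 0$.
Likewise, $\ell_2 \in R_2$. As $f$ is finite, $\ell_1 + \ell_2$ is a split
K\"ahler class.

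Say that a graded $\bR[\ell_1]$-module $M$ has \emph{center} $c$ if
$\ell_1^j : M^{c-j} \to M^{c+j}$ is bijective for all $j \geq 0$. Suppose
that $H^*(X,\bR)$ is the direct sum of a module $M$ of center $a$ and of
modules of center $> a$. For $k \leq a$, the map $\ell_1^{a-k+1}$ is
injective in degree $k$ on the latter modules. So $M$ is the submodule
generated by
\[ \bigoplus_{k \leq a}
\ker \big( \ell_1^{a-k+1} : H^k(X,\bR) \to H^{2a-k+2}(X,\bR) \big), \]
and is thereby uniquely determined. By Lemma \ref{lem:ten},
$R_1 \otimes R_2^j$ has center $a+j$, so $R_1$ is such a module $M$. It
remains to show that $f_1^*$ is injective and that its image is also such a
module.

A general fiber $F$ of $f_2$ is nonsingular, and $\nu := f_1|_F$ is finite
and surjective. As $Y_1$ is normal, the trace makes $\bQ_{Y_1}[a]$ a direct
summand of the semisimple perverse sheaf $\nu_* \bQ_F[a]$. Being
indecomposable, it is the intersection complex of $Y_1$. By the
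decomposition theorem and the hard Lefschetz theorem for perverse
cohomology \cite[Thms.~2.1.1, 2.1.4]{dCM}, we have
\[ Rf_{1*} \bQ_X[n] \cong \bigoplus_j P_j[-j], \]
where the $P_j$ are semisimple perverse sheaves, $P_{-j} \cong P_j$, and
the contribution of $P_j$ to $H^*(X,\bR)$ has center $n+j$. A simple
summand of $P_j$ with support of dimension $s \leq a$ contributes to
$R^{n+j-s} f_{1*} \bQ_X$. Since the fibers have dimension $b$, we get
$n + j - s \leq 2b$, that is, $j \leq b - (a-s)$. So $P_j = 0$ for
$|j| > b$, and every summand of $P_{-b}$ has full support. As the fibers
are connected, $P_{-b}$ is the intersection complex $\bQ_{Y_1}[a]$,
included by adjunction. Its contribution is $H^*(Y_1,\bR)$, included by
$f_1^*$, and has center $n - b = a$. All other contributions have center
$> a$.
\end{proof}

\subsection{Examples}
\label{subsec:exbis}

\noindent
{\bf \ref{subsec:exbis}.1}
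There are nonsingular compact quotients $X$ of the bidisc by irreducible
lattices with $p_g = q = 0$ \cite{Shavel}. They have $b_2 = 2$, and the two
summands of $\cT_X$ have first Chern classes of square zero. Hence
$H^*(X) \cong H^*(\bP^1) \otimes H^*(\bP^1)$, while $K_X$ is ample. A
general fiber of a map from $X$ onto a curve would be numerically
proportional to one of these two classes, and hence would consist of
compact leaves of one of the two natural foliations. There are no such
leaves, since the lattice is irreducible. So Theorem \ref{thm:prod} fails
if the canonical map is replaced with a pluricanonical map.

\medskip

\noindent
{\bf \ref{subsec:exbis}.2}
We construct a threefold for which $(f_1,f_2)$ has degree $2$, starting
from a surface of the kind studied in \cite{CLZ}. Let
$\Gamma = (\bZ/2)^2$, with generators $g_1,g_2$. For $i = 1,2$, let
$C_i \to E_i$ be a connected $\Gamma$-cover of an elliptic curve, branched
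at four points, with all inertia groups generated by $g_i$. One may take
the fiber product of an \'etale double cover and a ramified one. The
diagonal action of $\Gamma$ on $C_1 \times C_2$ is free; let $S$ be the
quotient. A nontrivial character occurs in $H^1(C_i)$ exactly when it is
nontrivial on $g_i$. So
\[ H^*(S) = H^*(E_1 \times E_2) \oplus
\big( H^1(C_1)^\chi \otimes H^1(C_2)^\chi \big), \]
where $\chi(g_1) = \chi(g_2) = -1$. The involution $\sigma$ of $S$ induced
by $(g_1 g_2, 1)$ therefore acts trivially on $H^*(S)$. Each
$H^{1,0}(C_i)^\chi$ has dimension $2$, so the canonical map of $S$ is
generically finite.

Let $C$ be a curve of genus $3$ with a fixed point free involution $\tau$,
and put $X := (S \times C)/\langle (\sigma,\tau) \rangle$. Then
$H^*(X) = H^*(S) \otimes H^*(C/\tau)$. As $C/\tau$ has genus $2$, the
canonical map of $X$ is generically finite. The morphism of Theorem
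\ref{thm:prod} is the double cover $X \to S/\sigma \times C/\tau$.

\end{document}
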